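\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\nrm}[1]{\Vert#1\Vert}

\begin{document}

\title{A short proof of loss of regularity for the 2D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Jeong's theorem that a bounded vorticity on the torus can lose $W^{1,p}$ regularity, with an exponent that decreases in time. The proof uses the maximum principle and conservation of area, and it covers the whole range $1<p<2$.
\end{abstract}

\section{Introduction}

An ideal incompressible fluid on $\T^2=(\mathbb R/\mathbb Z)^2$ is governed by the Euler equations. In terms of the vorticity $\omega$, which has mean zero, and the stream function $\psi$, they read
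\begin{equation}\label{eq:Euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=(\partial_2\psi,-\partial_1\psi),\qquad -\Delta\psi=\omega .
\end{equation}
By the theorem of Yudovich \cite{Y}, every bounded initial vorticity $\omega_0$ gives rise to a unique global bounded solution. We are interested in what happens to the integrability of $\nabla\omega$ along such a solution.

For $p>2$, the space $W^{1,p}$ is preserved. This fails at $p=2$, as shown by Bourgain--Li \cite{BL}; see also Elgindi--Jeong \cite{EJ}. For bounded vorticity and $p\le2$, the exponent can decrease at most at a finite rate (\cite[Lemma 3]{EJ}, \cite[Proposition 2.2]{J}). Jeong \cite[Theorem 1.1]{J} proved that it really does decrease for suitable data, provided that the initial exponent $p_0$ lies in an interval $(p^*,2)$. Other kinds of loss have since been found: for fractional and weaker Sobolev norms by De Nitti--Meyer--Seis \cite{DMS}, for moduli of continuity by Shikh Khalil \cite{SK}, and outside the Yudovich class by C\'ordoba--Mart\'inez-Zoroa--O\.za\'nski \cite{CMO}. A short argument is available when the domain has a boundary (see \cite[Section 2.2]{J}), but on the torus we know of no proof of Jeong's theorem other than the original one.

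That proof follows a curve of particles lying close to a symmetry axis. Their velocity is computed from the Key Lemma of Kiselev--\v Sver\'ak \cite{KS} and Zlato\v s \cite{Z}, an expansion of the Biot--Savart integral whose error grows near the axes. Controlling the error takes a bootstrap argument and forces $p_0$ to be close to $2$. We instead estimate the motion of one particle lying \emph{on} the axis, where a lower bound for the velocity comes from the maximum principle. This gives Jeong's theorem with $p^*=1$ and with the rate constant $c_0=\frac12$.

\begin{theorem}\label{thm:main}
Let $1<p_0<2$. There are $T^*=T^*(p_0)>0$ and $\omega_0\in L^\infty(\T^2)\cap\bigcap_{p<p_0}W^{1,p}(\T^2)$, with $\nrm{\omega_0}_{L^\infty}=1$, such that the Yudovich solution of \eqref{eq:Euler} satisfies
\[
\nrm{\omega(t)}_{W^{1,q(t)}(\T^2)}=+\infty,\qquad q(t)=1+\frac{1}{\frac1{p_0-1}+\frac t2},
\]
for every $0\le t\le T^*$.
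\end{theorem}

\begin{remark}
We comment on the proof and on its sources.
\begin{itemize}
\item Besides textbook facts about Sobolev functions and the Laplacian, we use only Yudovich's theorem. The Key Lemma, the differential inequalities for angles and the bootstrap of \cite{J} are not needed, and no singular integral is estimated. The restriction $p_0>p^*$, whose removal was left open in \cite[Remark 1.2]{J}, does not arise.
\item The shape of the data, a cross with cusp-shaped transition layers, comes from \cite{J}. So does the idea that the H\"older bound on the flow protects the vorticity near the origin for a short time. Integrating the gradient between two level sets is used in \cite{EJ,J}.
\item Following a particle on the axis goes back to Bahouri--Chemin \cite{BC}; see also \cite{K,IMY}, where its velocity is bounded through the Biot--Savart kernel or the Green function. Stream functions of the form $x_1x_2|\ln|x||^a$ appear in \cite{EJ}. Conservation of area is a familiar way to produce large gradients; see for instance \cite{D}.
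\item What we add is a choice of data for which an explicit barrier stays below the stream function of the nonlinear solution, and the observation that the resulting bound on the axis is all that the theorem requires.
\end{itemize}
\end{remark}

\subsection*{Organization of the paper}

Section \ref{sec:examples} introduces the barrier and explains where the exponent $q(t)$ comes from. Section \ref{sec:proof} contains the proof, which uses only formula \eqref{eq:w} from Section \ref{sec:examples}.

\section{Examples}\label{sec:examples}

\subsection{A stream function with logarithmic strain}

Let $\delta>0$. Since $x_1x_2$ and $\ln|x|$ are harmonic away from the origin, the product rule gives
\begin{equation}\label{eq:w}
-\Delta w=\frac{x_1x_2}{|x|^2}\qquad\text{for}\qquad w(x)=\frac14\,x_1x_2\ln\frac{\delta}{|x|}.
\end{equation}
Thus $w$ has bounded vorticity, while its velocity at $(h,0)$ is $(\frac14h\ln\frac\delta h,0)$. This velocity carries the point $(r,0)$ to a distance of order $r^{\exp(-t/4)}$ from the origin.

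\subsection{Stretching of a cusp}

The following heuristic guides the proof. Suppose that a scalar rises from $0$ to $1$ across the cusp $\{0<x_2<x_1^\alpha\}$, where $\alpha>1$. The part of the cusp with $x_1<r$ has area of order $r^{1+\alpha}$. An incompressible flow that stretches it to length $X$ reduces its average width to $r^{1+\alpha}/X$. The $L^q$ norm of the gradient is then at least of order $Xr^{-(1+\alpha)(1-1/q)}$. With $X=r$, the critical exponent is $q=1+1/\alpha$. With $X=r^{\exp(-t/4)}$, it is strictly smaller.

It therefore suffices to find a vorticity with such cusps that stays above $x_1x_2/|x|^2$ in the first quadrant near the origin. As the flow is only known to be H\"older continuous, we leave some room by letting the data vanish like a square root on the axes. This does not affect membership in $W^{1,p}$ for $p<2$.

\section{Proof}\label{sec:proof}

\subsection{Preliminaries}

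We identify $\T^2$ with $[-\frac12,\frac12)^2$ and write $|x-y|$ for the distance on the torus, which is always less than $1$. We use Yudovich's theorem in the following standard form \cite{Y,MB,MP}.

\begin{theorem}[Yudovich]\label{thm:Y}
Let $\omega_0$ have mean zero and $\nrm{\omega_0}_{L^\infty}\le1$. Then \eqref{eq:Euler} has a unique bounded weak solution. Its velocity is continuous and has a unique flow $\Phi_t$, which consists of area-preserving homeomorphisms, and $\omega(t)=\omega_0\circ\Phi_t^{-1}$. Moreover, for an absolute constant $M>0$,
\begin{equation}\label{eq:Holder}
|\Phi_t^{\pm1}(x)-\Phi_t^{\pm1}(y)|\le 3|x-y|^{\exp(-Mt)} .
\end{equation}
\end{theorem}

Here \eqref{eq:Holder} is the integrated form of the classical bound $|u(t,x)-u(t,y)|\le M|x-y|\ln(e/|x-y|)$.

Put $Q=(0,\frac12)^2$ and $d(x)=\operatorname{dist}(x,\partial Q)$. If $\omega_0$ is odd in each variable, then so are $\omega(t)$ and $\psi(t)$, by uniqueness. Hence $u_j$ vanishes on the circles $\{x_j=0\}$ and $\{x_j=\frac12\}$, and these circles are invariant. In particular $\Phi_t$ preserves $Q$, each side of $Q$, and the origin.

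\begin{lemma}\label{lem:barrier}
Let $\omega\in L^\infty(\T^2)$ be odd in each variable and nonnegative on $Q$. Suppose that $\omega(x)\ge x_1x_2/|x|^2$ on $D=Q\cap\{|x|<\delta\}$, where $0<\delta<\frac14$. Then
\[
u_1(h,0)\ge\frac14\,h\ln\frac\delta h,\qquad 0<h<\delta .
\]
\end{lemma}

\begin{proof}
The function $\psi$ is $C^1$, vanishes on $\partial Q$, and is superharmonic in $Q$. So $\psi\ge0$ in $Q$. The function $w$ in \eqref{eq:w} is continuous on $\overline D$ and vanishes on $\partial D$. Thus $\psi-w$ is superharmonic in $D$ and nonnegative on $\partial D$, which gives $\psi\ge w$ in $D$. Both functions vanish at $(h,0)$, so $\partial_2\psi(h,0)\ge\partial_2w(h,0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\alpha=\frac1{p_0-1}>1$. Fix $\lambda\in(1,2]$ with $\lambda^2<\alpha$, and set $T^*=M^{-1}\ln\lambda$. For $0\le t\le T^*$, the bound \eqref{eq:Holder} then holds with the exponent $1/\lambda$. The constants $c,C>0$ below do not depend on $r$.

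\medskip\noindent\textbf{The data.} Define
\[
\omega_0(x)=\min\bigg\{1,\ \sqrt{\frac{d(x)}{|x|^{\alpha}}}\,\bigg\},\qquad x\in Q,
\]
and extend it to be odd in each variable. This function is continuous on $\T^2\setminus\{0\}$ and vanishes on the axes. Almost everywhere in $Q$, we have $|\nabla\omega_0|\le Cd^{-1/2}|x|^{-\alpha/2}$ if $d<|x|^\alpha$, and $\nabla\omega_0=0$ otherwise. Let $1\le p<p_0$. Since $p<2$, the function $|\nabla\omega_0|^p$ is integrable away from the origin. Near the origin we may assume by symmetry that $x_2<x_1$, so that $d=x_2$ and $x_1\le|x|\le2x_1$. The integral over this region is at most
\[
C\int_0^{1/4}x_1^{-\alpha p/2}\int_0^{(2x_1)^\alpha}x_2^{-p/2}\,dx_2\,dx_1
= C\int_0^{1/4}x_1^{-\alpha(p-1)}\,dx_1<\infty .
\]
As $\omega_0$ has no jump across the sides of $Q$, it belongs to $W^{1,p}(\T^2)$.

\medskip\noindent\textbf{The vorticity stays above that of the barrier.} Let $0\le t\le T^*$, $y\in Q$ and $x=\Phi_t^{-1}(y)\in Q$. Since the flow preserves $\partial Q$ and the origin, \eqref{eq:Holder} gives $d(y)\le3d(x)^{1/\lambda}$ and $|x|\le3|y|^{1/\lambda}$. Recall that $\lambda-\alpha/\lambda<0$, $\lambda\le2$ and $d(y)\le|y|$. Hence there is $\delta=\delta(\alpha,\lambda)\in(0,\frac14)$ such that, for $|y|<\delta$,
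\begin{equation}\label{eq:ratio}
\frac{d(x)}{|x|^\alpha}\ \ge\ 3^{-\lambda-\alpha}\,|y|^{\lambda-\alpha/\lambda}\Big(\frac{d(y)}{|y|}\Big)^{\lambda}\ \ge\ \Big(\frac{d(y)}{|y|}\Big)^2 .
\end{equation}
For such $y$ we get $\omega(t,y)=\omega_0(x)\ge d(y)/|y|\ge y_1y_2/|y|^2$. Also $\omega(t)\ge0$ on $Q$, so Lemma \ref{lem:barrier} applies at each time in $[0,T^*]$.

\medskip\noindent\textbf{The axis is stretched.} For small $r>0$, write $\Phi_t(r,0)=(X(t),0)$. On $[0,T^*]$ we have $0<X\le3r^{1/\lambda}<\delta$, and the lemma gives $\dot X\ge\frac14X\ln(\delta/X)$. In other words, $e^{t/4}\ln(\delta/X(t))$ is nonincreasing. Therefore
\begin{equation}\label{eq:X}
X(t)\ge\delta\,(r/\delta)^{\exp(-t/4)}\ge\delta\, r^{\exp(-t/4)} .
\end{equation}

\medskip\noindent\textbf{Length against area.} Fix $t\in[0,T^*]$, put $q=q(t)$, and suppose that $\omega(t)\in W^{1,q}(\T^2)$. For small $r$, consider the cusp
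\[
S_r=\{x:\ 0\le x_1\le r,\ |x_2|\le(2x_1)^\alpha\},\qquad |\Phi_t(S_r)|=|S_r|\le(2r)^{1+\alpha}.
\]
Its boundary consists of the origin, two arcs on which $|\omega_0|=1$, and the lid $S_r\cap\{x_1=r\}$. By \eqref{eq:Holder}, the set $\Phi_t(S_r)$ lies in $\{|x|<\frac14\}$, and the image of the lid lies within distance $3(2r)^{\alpha/\lambda}=o(r)$ of $(X(t),0)$. Since $X(t)\ge\delta r$, the image of the lid lies in $\{x_1\ge X(t)/2\}$ when $r$ is small.

Let $0<h<X(t)/2$. The point $(h,0)$ is the image of a point of $(0,r)\times\{0\}$. So it is interior to $\Phi_t(S_r)$, and $\omega(t)$ vanishes there. Move vertically upwards from it until first reaching the boundary of $\Phi_t(S_r)$. The point reached is neither the origin nor on the image of the lid, so $|\omega(t)|=1$ at that point. Now $\omega(t)$ is a Sobolev function that is continuous away from the origin, so it is absolutely continuous on almost every vertical line. For almost every $h$, the integral of $|\partial_2\omega(t)|$ over our segment is thus at least $1$. Integrating in $h$ and using H\"older's inequality, we obtain
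\begin{equation}\label{eq:LA}
\frac{X(t)}2\le\int_{\Phi_t(S_r)}|\nabla\omega(t)|\,dx\le(2r)^{(1+\alpha)(1-1/q)}\,\nrm{\nabla\omega(t)}_{L^q(\Phi_t(S_r))}.
\end{equation}
By the definition of $q(t)$ and since $1+\alpha>2$,
\[
(1+\alpha)\Big(1-\frac1q\Big)=\frac{1+\alpha}{1+\alpha+t/2}\ge\frac1{1+t/4}\ge e^{-t/4}.
\]
So \eqref{eq:X} and \eqref{eq:LA} give $\nrm{\nabla\omega(t)}_{L^q(\Phi_t(S_r))}\ge c$ for all small $r$. This is impossible, because $|\nabla\omega(t)|^q$ is integrable and $|\Phi_t(S_r)|\to0$ as $r\to0$. \qed

\subsection{Discussions}

We end with two variants, which recover properties of the data in \cite{J} that are not part of the theorem, and with a limitation of the method.

\subsubsection*{Data that are Lipschitz away from the origin.}

One can drop the square root and take $\omega_0=\min\{1,d(x)/|x|^\alpha\}$ on $Q$, at the price of a longer barrier. Now $|\nabla\omega_0|\le C|x|^{-\alpha}$ where $d<|x|^\alpha$, which leads to the same integral $\int x_1^{-\alpha(p-1)}dx_1$. Let $\theta$ be the polar angle and $s=\sin2\theta$. Then \eqref{eq:ratio} gives $\omega(t)\ge s^2/4\ge s^3/4$ on $D$. From \eqref{eq:w} and the identity $\Delta(|x|^2s^3)=24s-32s^3$, the function
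\[
\widetilde w=\frac{x_1x_2}{64}\Big(6\ln\frac\delta{|x|}+s^2-1\Big)
\]
satisfies $-\Delta\widetilde w=s^3/4$. It is nonpositive on $\partial D$ and vanishes on the axes. The proof of Lemma \ref{lem:barrier} therefore yields $u_1(t,h,0)\ge\frac3{32}h\ln(e^{-1/6}\delta/h)$. The rest of the argument is unchanged and gives Theorem \ref{thm:main} with $3t/16$ in place of $t/2$.

\subsubsection*{Localized data.}

The last three steps use only the symmetry, sign and continuity of $\omega_0$, the bound $|\omega_0|\le1$, and its values near the origin. After decreasing $\delta$, we may thus multiply $\omega_0$ by any smooth radial cutoff with values in $[0,1]$ that equals $1$ near the origin.

\subsubsection*{The endpoint $p_0=2$.}

The condition $\lambda^2<\alpha$ makes our time $T^*$ tend to zero as $p_0\to2$. The argument says nothing about data in $H^1\cap L^\infty$, for which the question of loss below the exponent $2$ is raised in \cite{EJ,J}.

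\end{document}
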